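# Three mirrors: a short proof of the communication lower bounds for intrinsically universal cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goles, Meunier, Rapaport and Theyssier showed that the prediction, invasion and cycle-length problems of an intrinsically universal cellular automaton require linear communication. For the first two problems, it suffices that the automaton simulates all reversible automata. Their proof uses three hard automata and three monotonicity propositions, two of which needed an erratum. We give a short, self-contained proof with no monotonicity propositions. It uses one commutation identity, one fooling set, and one experiment in which balls bounce between three mirrors.

## 1. The theorem

### Definitions

The definitions are those of [1], with words indexed from 0.

**Automata and simulation.** Let $F:Q^{\mathbb Z}\to Q^{\mathbb Z}$ be a cellular automaton (CA) with minimal radius $r$. Let $\sigma$ be the shift, $(\sigma c)_i=c_{i+1}$.

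An injection $\iota:A^m\to Q^d$ defines a *block encoding* $\varphi:A^{\mathbb Z}\to Q^{\mathbb Z}$. For each $i\in\mathbb Z$, it applies $\iota$ to the block of cells $[im,(i+1)m)$ and writes the result in the block $[id,(i+1)d)$. Thus $\varphi$ is injective and $\sigma^d\varphi=\varphi\sigma^m$.

We say that $F$ *simulates* a CA $E$ if
$$\sigma^{z'}F^{t'}\varphi=\varphi\,\sigma^{z}E^{t}\tag{1}$$
for some block encoding $\varphi$, some $t,t'\ge1$ and some $z,z'\in\mathbb Z$. This is the relation $E^{\langle m,t,z\rangle}\sqsubseteq F^{\langle d,t',z'\rangle}$ of [1], written out. The CA $F$ is *intrinsically universal* if it simulates every CA, and *reversible-universal* if it simulates every reversible CA.

**The three problems.** For a word $u$, let $p_u$ be the configuration that repeats $u$ periodically, with a copy starting at cell 0. The input to each problem is a word $w\in Q^L$.

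- *Invasion.* Fix $u$, and let $p_u(w)$ be $p_u$ with cells $0,\dots,L-1$ overwritten by $w$. Let $W(t)$ be the diameter of the set of cells where $F^t(p_u(w))$ and $F^t(p_u)$ differ, or 0 if there are none. Then $\mathrm{Inv}_F^u(w)$ is 1 if $W(t)\to\infty$, and 0 otherwise.
- *Prediction.* Apply the local rule $\lfloor (L-1)/(2r)\rfloor$ times to $w$, losing $r$ letters at each end each time. Then $\mathrm{Pred}_F(w)$ is the first remaining letter.
- *Cycle length.* Let $\lambda(w)$ be the least eventual period of the orbit of $p_w$ under $F$. Then $\mathrm{Cycle}_F^k(w)$ is 1 if $\lambda(w)\le k$, and 0 otherwise.

**Communication.** Alice holds a prefix of $w$ and Bob holds the rest. A protocol is a binary tree. At each internal node, one player chooses the branch as a function of his or her input. At each leaf, one player computes the answer. For a problem $P$, let $D(P,L)$ be the least depth of a correct protocol on words of length $L$, maximised over the position of the cut.

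### Statement

> **Theorem.** If $F$ is reversible-universal, and in particular if it is intrinsically universal, then:
>
> **(i)** $D(\mathrm{Inv}_F^u,L)=\Omega(L)$ for some word $u$;
>
> **(ii)** $D(\mathrm{Pred}_F,L)=\Omega(L)$.
>
> If $F$ is intrinsically universal, then also:
>
> **(iii)** there are $b,d\ge1$ such that, for every $k\ge b$, we have $D(\mathrm{Cycle}_F^k,L)=\Omega(L)$ as $L$ runs through the multiples of $d$.

The bounds in (i) and (ii) hold for all sufficiently large $L$.

This is the main result of [1], Corollary 2. Part (iii) was printed there with no restriction on $L$, and in that form it is false (see Section 4). The authors' erratum [2] replaces it by the condition $D(\mathrm{Cycle}_F^k,L)\notin o(L)$, which (iii) implies. The Theorem therefore contains the whole corrected result, including the reversible case and arbitrary rescalings of both automata.

### Previous work

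The prediction bound is sketched in [3]. The proof of the full result in [1] has two stages.

1. Propositions 6–8 state that each of the three complexities is monotone under simulation, up to a preorder on functions. The proofs treat sub-automata and the different rescaling operations separately, with the rescalings in both directions.
2. Proposition 9 constructs three hard automata, with 40, 8 and 27 states. Their hardness rests on the lower bounds for disjointness and for inner product.

The erratum [2] reports that the proofs of Propositions 6 and 8 are incorrect. It repairs the argument by weakening those two propositions and strengthening Proposition 9.

Briceño and Meunier [4] extend the framework to other simulation relations. Briceño and Rapaport [5] let the players choose which problem to solve, and the idea of making one automaton hard for several problems at once should be credited to them. Meunier [6] applies the result to elementary automata.

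The simplest proof of the whole result that I know of is [1] as repaired by [2]. The comparison below is with the text of [1] and the repair described in the abstract of [2]. I have not made a line-by-line comparison with [2], [4] or [5].

### What is new

The contribution is the proof.

- **The monotonicity stage is removed.** We never compare the communication complexities of two automata. Packing, iteration, shifts and the sub-automaton relation are absorbed into one identity (Lemma 1), and disjointness is reduced directly to the problems of $F$.
- **One experiment replaces three constructions.** It runs in an 18-state reversible automaton defined by two transpositions. A single event, the breaking of a mirror, answers all three problems. For the cycle problem we only declare one existing state to be spreading.
- **Inner product is not needed.** The only communication argument is the standard fooling set for disjointness [7], which we prove in the form we use.

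Opposing streams of bits, reflecting walls and spreading states all occur in [1]. Obtaining reversibility by shifting tracks and then permuting states is the partitioned-automaton method of Morita and Harao [8]. Sections 2 and 3 contain the entire proof and use no outside result.

## 2. Three lemmas

### Simulation as one identity

**Lemma 1.** *If $F$ simulates $E$ through $\varphi$, there are integers $a,b\ge1$ and $s$ such that*
$$F^{bj}\varphi=\varphi\,\sigma^{sj}E^{aj}\qquad\text{for all }j\ge0.\tag{2}$$

*Proof.* Iterate (1) $dj$ times, apply $\sigma^{-dz'j}$ to both sides, and use $\sigma^{-dz'j}\varphi=\varphi\,\sigma^{-mz'j}$. This gives (2) with $a=dt$, $b=dt'$ and $s=dz-mz'$. ∎

### The fooling set

From now on $N\ge2$, and $(x,y)$ ranges over the pairs of subsets of $\{1,\dots,N-1\}$ that are not both empty. A word or configuration depending on $(x,y)$ is *split* if the letters to the left of some fixed position depend only on $x$, and the remaining letters depend only on $y$.

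**Lemma 2.** *Let $P:Q^*\to Z$, with $Z$ finite. Suppose that the values of $P$ on $\ell$ split words of length $L$ determine whether $x\cap y=\emptyset$. Then*
$$D(P,L)\ge \frac{N-1}{\ell}-\log_2|Z|.$$

*Proof.* Run an optimal protocol on each word. (A word held entirely by one player needs no communication.) Record the $\ell$ leaves reached and the $\ell$ answers. There are at most $(2^{D(P,L)}|Z|)^\ell$ possible records.

If $(x,y)$ and $(x',y')$ have the same record, then $(x,y')$ has it too, because each branch and each answer is chosen from one player's input alone.

Now consider the $2^{N-1}$ disjoint pairs $(x,\bar x)$, where $\bar x$ is the complement of $x$. Suppose that two of them, $(x,\bar x)$ and $(x',\overline{x'})$, have the same record. We may assume $x\not\subseteq x'$. Then the intersecting pair $(x,\overline{x'})$ has that record too, contrary to the hypothesis. So there are at least $2^{N-1}$ records. ∎

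### The experiment

Let $A=\{0,1,*\}\times\{0,\mathsf M\}\times\{0,1,*\}$. Call $1$ a *ball*, $*$ a *spark* and $\mathsf M$ a *mirror*. The state $(0,0,0)$ is *blank*.

One step of the automaton $G$ moves every first component one cell to the right and every third component one cell to the left. It then applies in each cell the involution
$$(1,\mathsf M,0)\leftrightarrow(0,\mathsf M,1),\qquad\qquad(1,\mathsf M,1)\leftrightarrow(*,0,*),$$
which fixes all other states. In words: **a ball bounces off a mirror, and a mirror hit by two balls at once breaks into two sparks.** Both stages are invertible, so $G$ is reversible.

Put $X=(*,0,*)$. Let $H$ act like $G$, except that a cell in state $X$, or next to a cell in state $X$, takes state $X$.

The configuration $c=c_{x,y}$ contains

- mirrors at $-N$, $0$ and $N$;
- a right-moving ball at $-i$ for each $i\in x$;
- a left-moving ball at $i$ for each $i\in y$;

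and nothing else. For example, with $N=5$, $x=\{1,3\}$ and $y=\{3,4\}$:

```
cell   -5 -4 -3 -2 -1  0  1  2  3  4  5
        M  .  >  .  >  M  .  .  <  <  M
```

Let $\hat c$ denote any periodic repetition of the segment $c_{[-N,N]}$ with period at least $2N+1$. One copy stays in place, and any cells between the copies are blank.

**Lemma 3.**

**(a)** *Suppose $x\cap y=\emptyset$. In the $G$-orbit of $c$, the mirrors never break and all cells outside $[-N,N]$ stay blank. Moreover $H^{2N}\hat c=\hat c$, while $\sigma^eH^q\hat c\ne\hat c$ whenever $|e|<N$ and $0<q<N$.*

**(b)** *Suppose $x\cap y\neq\emptyset$, and let $i_0=\min(x\cap y)$. For all $t\ge i_0$, the configuration $G^tc$ has no mirror at $0$ and has sparks at $\pm(t-i_0)$. Moreover $H^t\hat c$ is the constant configuration $X^{\mathbb Z}$ for all large $t$.*

*Proof.* Until a mirror breaks, $G$ and $H$ agree, and each ball shuttles between its central mirror and one outer mirror with period $2N$. In particular, the copies in $\hat c$ do not interact. The outer mirrors are hit only from the inside, so they do not break. A ball starting at $\pm i$ is at cell 0 exactly at the times $t\equiv i\pmod{2N}$. Hence the central mirror never breaks in case (a), and it breaks at time $i_0$ in case (b).

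(a) Only the last claim remains. Suppose $\sigma^eH^q\hat c=\hat c$. Then $H^q\hat c$ has a mirror at $e$, so $e=0$ and the orbit has period $q<N$. Cell 0 holds no ball at the times $N,\dots,2N$, so by periodicity it never holds one. This contradicts $x\cup y\ne\emptyset$.

(b) In the $G$-orbit of $c$, nothing ever reaches an outer mirror from the outside. So no other mirror breaks and no other spark appears. The involution fixes every state containing exactly one spark. The two sparks therefore fly apart forever, passing through the outer mirrors. Since they never meet again, no mirror is created.

In the $H$-orbit of $\hat c$, the state $X$ appears in every copy at time $i_0$ and then spreads to all cells. ∎

## 3. Proof of the Theorem

Apply Lemma 1 with $E=G$ for (i) and (ii), and with $E=H$ for (iii). Since $G$ is reversible, (i) and (ii) need only reversible-universality. The resulting constants $m,d,a,b,s$ do not depend on $L$, which we take to be large.

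The configuration $c$ is split at cell 0, where a block begins. Hence $\varphi(c)$ is split, and so is any window of $\varphi(c)$ whose position does not depend on $(x,y)$.

### (i) Invasion

Let $u$ be the image under $\iota$ of the blank block. Let $N$ be the largest integer with $(2N+1)d\le L$, and let $w$ be the window of length $L$ in $\varphi(c)$ starting at $-Nd$. This window contains the codes of all non-blank blocks of $c$. So, up to a translation by $N$ blocks, $p_u(w)$ is $\varphi(c)$.

By (2), $F^{bj}p_u=p_u$. Also by (2), $F^{bj}\varphi(c)$ differs from $p_u$ in exactly those blocks where $\sigma^{sj}G^{aj}c$ is not blank. By Lemma 3, $W(bj)$ is therefore bounded if $x\cap y=\emptyset$, and tends to infinity otherwise.

Since $W(t+1)\le W(t)+2r$, we have $W(t)\ge W(b\lceil t/b\rceil)-2rb$ for every $t$. Thus $\mathrm{Inv}_F^u(w)=1$ exactly when $x\cap y\ne\emptyset$. Lemma 2 with $\ell=1$ gives
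$$D(\mathrm{Inv}_F^u,L)\ge N-2=\Omega(L).$$
Since $W$ can grow, this also shows that $r\ge1$.

### (ii) Prediction

Let $t=\lfloor(L-1)/(2r)\rfloor$ and $N=\lceil t/b\rceil$. By Lemma 3, cell 0 of $G^{aN}c$ holds a mirror exactly when $x\cap y=\emptyset$.

By (2), that cell can be decoded from one block of $F^{bN}\varphi(c)$. Since $0\le bN-t<b$, this block is determined by $\ell=d+2rb$ cells of $F^t\varphi(c)$, at positions independent of $(x,y)$.

Cell $p$ of $F^t\varphi(c)$ is the value of $\mathrm{Pred}_F$ on the window of length $L$ in $\varphi(c)$ starting at $p-rt$. Lemma 2 gives
$$D(\mathrm{Pred}_F,L)\ge\frac{N-1}{d+2rb}-\log_2|Q|=\Omega(L).$$

### (iii) Cycle length

Fix $k\ge b$, let $L$ be a multiple of $d$, and define $N$ and $w$ as in (i). Then $p_w$ is a translate of $\varphi(\hat c)$, where $\hat c$ has spatial period $mL/d\ge2N+1$. Write $\lambda=\lambda(w)$.

If $x\cap y\neq\emptyset$, then (2) and Lemma 3(b) give $F^{bj}\varphi(\hat c)=\varphi(X^{\mathbb Z})$ for all large $j$. Hence $\lambda\le b\le k$.

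If $x\cap y=\emptyset$, then $\hat c$ is periodic under both $\sigma$ and $H$. By (2), $\varphi(\hat c)$ is then periodic under $F$, so it is fixed by $F^\lambda$. Taking $j=\lambda$ in (2) and cancelling $\varphi$ gives
$$\sigma^{s\lambda}H^{a\lambda}\hat c=\hat c.$$
By Lemma 3(a), $\lambda\ge N/\max(a,|s|)$, which exceeds $k$ when $L$ is large.

Thus $\mathrm{Cycle}_F^k(w)=1$ exactly when $x\cap y\ne\emptyset$. Lemma 2 gives
$$D(\mathrm{Cycle}_F^k,L)\ge N-2=\Omega(L).\qquad\blacksquare$$

## 4. Two complements

Neither is needed for the proof above.

### The restriction on lengths in (iii) is necessary

The following observation explains why the statement had to be corrected in [2]. I claim no novelty for it.

**Proposition.** *For each $q\ge2$ there is an intrinsically universal $F$ such that $D(\mathrm{Cycle}_F^k,L)=0$ for all $k\geq1$ and all $L\ge2$ not divisible by $q$.*

*Proof.* Intrinsically universal automata exist (see [9]). Let $U$ be one, with state set $S$ and radius $r\ge1$. Define $F$ on the states $(S\times\mathbb Z/q\mathbb Z)\cup\{K\}$, and call the second component the *label*. A cell becomes $K$ if its radius-$r$ neighbourhood contains $K$, or contains two adjacent cells whose labels do not increase by 1 from left to right. Otherwise it keeps its label and applies the rule of $U$ to the first components.

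Put $\psi(v)_i=(v_i,\ i\bmod q)$. Then $F\psi=\psi U$ and $\sigma^q\psi=\psi\sigma^q$. Suppose $U$ simulates $E$ as in (1). Then $\psi\varphi$ is a block encoding with block lengths $qm$ and $qd$, and
$$\sigma^{qz'}F^{qt'}\psi\varphi=\psi\,\sigma^{qz'}U^{qt'}\varphi=\psi\varphi\,\sigma^{qz}E^{qt}.$$
So $F$ is intrinsically universal.

If $q\nmid L$, every configuration of spatial period $L$ contains $K$ or a label violation in each period. Its orbit therefore reaches the fixed point $K^{\mathbb Z}$. Hence $\mathrm{Cycle}_F^k$ is constant on words of length $L$. ∎

### Randomised protocols

Deciding disjointness of two subsets of an $n$-element set with error probability at most $1/3$ requires $\Omega(n)$ bits, even with public coins [10, 11].

Each reduction in Section 3 decides disjointness from a constant number of values of the problem concerned. The excluded pair $(\emptyset,\emptyset)$ can be detected with two bits. Given a randomised protocol for the problem, repeat it a constant number of times on each word and take the majority answer, so that the total error is at most $1/3$. It follows that the Theorem also holds for bounded-error randomised communication complexity.
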